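\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\theoremstyle{definition}\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ddd}{\overrightarrow{\Delta}}
\newcommand{\pk}{\overrightarrow{p_k}}
\newcommand{\ex}{\left|\frac12-\frac1p\right|}

\title{The optimal $L^p$-growth of the heat semigroup\\ on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a complete manifold with doubling exponent $D$, a Gaussian upper bound and negative curvature in the enlarged Kato class, Magniez and Ouhabaz proved that the heat semigroup on $k$-forms grows on $L^p$ at most like $(t\log t)^{|1/2-1/p|D/2}$. They left open whether this rate is optimal. We show that in every dimension $N\ge3$ the optimal rate is exactly $t^{|1/2-1/p|D/2}$, for all $1\le k\le N-1$, $1\le p\le\infty$ and $D\ge N$. The upper bound needs no large time heat kernel estimate. It is attained at all times by manifolds of bounded geometry, in any prescribed rough isometry class with growth $r^D$. Surfaces behave differently: the optimal rate is $t^{|1/2-1/p|}$ for every $D>2$, and it is $\sqrt t/\log t$ on $L^1$ when $D=2$. We also show that the gradient estimate $\|\nabla e^{-t\Delta}\|_{p-p}\le Ct^{-1/p}$, $p>2$, is optimal whenever $D>2$.
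\end{abstract}

\section{Introduction and main results}

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold of dimension $N\ge2$, with distance $\rho$ and measure $\mu$. We write $v(x,r)=\mu(B(x,r))$, and $p(t,x,y)$ is the heat kernel of the Laplace--Beltrami operator $\Delta\ge0$. The volume doubling property and the Gaussian upper bound read
\begin{align}
v(x,\lambda r)&\le C\lambda^Dv(x,r), && r>0,\ \lambda\ge1,\tag{D}\label{D}\\
p(t,x,y)&\le\frac{C}{v(x,\sqrt t)}\exp\Big(-c\frac{\rho^2(x,y)}{t}\Big), && t>0.\tag{G}\label{G}
\end{align}
Letting $r\to0$ in \eqref{D} shows that $D\ge N$.

Let $\ddd_k=dd^*+d^*d=\nabla^*\nabla+R_k$ be the Hodge--de Rham Laplacian on $k$-forms, with heat kernel $\pk(t,x,y)$, and put $\ddd=\ddd_1$. In degrees $0$ and $N$ the semigroup is contractive on every $L^p$, so we take $1\le k\le N-1$. The negative part of $R_k$ is denoted by $R_k^-$.

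\begin{defi}\label{kato}
A function $W\ge0$ belongs to the enlarged Kato class $\hat K$ if, for some $\alpha>0$,
\[
\sup_{x\in M}\int_0^\alpha\!\!\int_Mp(s,x,y)W(y)\,d\mu(y)\,ds<1 .
\]
We write $R_k^-\in\hat K$ when $|R_k^-|\in\hat K$.
\end{defi}

Under \eqref{D}, \eqref{G} and $R_k^-\in\hat K$, Magniez and Ouhabaz \cite[Theorem 1.2]{MO} proved, for $t>e$,
\begin{equation}\label{MO}
\|e^{-t\ddd_k}\|_{p-p}\le C_p(t\log t)^{\ex\frac D2},\qquad 1\le p\le\infty,
\end{equation}
and, when $k=1$,
\begin{equation}\label{MOgrad}
\|\nabla e^{-t\Delta}\|_{p-p}\le C_p\,t^{-\frac1p},\qquad p\ge2 .
\end{equation}
They point out that the optimality of \eqref{MO} is unknown. This leads to the following problem.

\medskip
\underline{Question}: Given $N$, $k$, $D$ and $p$, what is the fastest growth of $\|e^{-t\ddd_k}\|_{p-p}$ that these hypotheses allow?
\medskip

For the upper bounds we start from a purely local assumption:
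\begin{equation}\tag{L}\label{L}
v(x,2r)\le Cv(x,r)\ \text{ for }0<r\le1,\quad\text{and \eqref{G} holds for }0<t\le1 .
\end{equation}
This assumption is often automatic. Suppose that for $W=|R_1^-|$ and some $\alpha$ the supremum in Definition \ref{kato} is less than $1/(N-2)$. Carron, Mondello and Tewodrose \cite{CMT} show that $M$ is then bi-Lipschitz equivalent to a weighted manifold satisfying a finite-dimensional curvature-dimension condition. This gives doubling and Poincar\'e inequalities on small balls, and hence \eqref{L} (see \cite{SC}). So \eqref{L} holds when the Ricci curvature is bounded below, and it follows from $R_1^-\in\hat K$ when $N\le3$.

\begin{thm}\label{upper}
Assume \eqref{L} and $R_k^-\in\hat K$.
\begin{enumerate}[(i)]
\item If $v(x,r)\le Cr^Dv(x,1)$ for all $x\in M$ and $r\ge1$, then
\[
\|e^{-t\ddd_k}\|_{p-p}\le Ct^{\ex\frac D2},\qquad t\ge1,\ 1\le p\le\infty .
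\]
Under \eqref{D}, the right-hand side may be replaced by $C\sup_x\big(v(x,\sqrt t)/v(x,1)\big)^{\ex}$.
\item If $N=2$, then with no condition on the volume growth,
\[
\|e^{-t\ddd}\|_{p-p}\le C_p\,t^{\ex},\qquad t\ge1,\ 1<p<\infty .
\]
Under \eqref{D} and \eqref{G} this holds for $p=1$ and $p=\infty$ as well.
\item If $N=2$, \eqref{G} holds and \eqref{D} holds with $D=2$, then for $t\ge2$
\begin{align*}
\|e^{-t\ddd}\|_{p-p}&\le C\big(\sqrt t/\log t\big)^{|1-\frac2p|}, &&1\le p\le\infty,\\
\|\nabla e^{-t\Delta}\|_{p-p}&\le Ct^{-\frac1p}(\log t)^{-1+\frac2p}, &&2\le p\le\infty .
\end{align*}
\end{enumerate}
\end{thm}

The logarithm in \eqref{MO} goes back to Ouhabaz's estimate for Schr\"odinger semigroups \cite{Ou}. For operators on subsets of Euclidean space it was removed by Vogt \cite{Vogt} by means of weighted $L^2$ estimates. Assertion $(i)$ follows the same idea, combined with the integrated maximum principle, which was used for forms in \cite{CZ,MO}. Assertions $(ii)$ and $(iii)$ rest on a different argument. In particular, on a surface the only hypothesis in the first part of $(ii)$ is $R_1^-\in\hat K$.

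Our main result is that $(i)$ cannot be improved when $N\ge3$, whatever the large scale geometry is.

\begin{thm}\label{lower}
Let $\Gamma$ be an infinite connected graph whose balls satisfy $|B_\Gamma(x,r)|\asymp V(r)$ for all $x$ and all $r\ge1$, where $V$ is non-decreasing and $V(2r)\le CV(r)$. For every $N\ge3$ there is an $N$-manifold $M$ of bounded geometry, roughly isometric to $\Gamma$, on which
\[
\|e^{-t\ddd_k}\|_{p-p}\asymp V(\sqrt t)^{\ex}
\]
for all $t\ge1$, $1\le p\le\infty$ and $1\le k\le N-1$.
\end{thm}

\begin{cor}\label{cor}
For every $N\ge3$ and every real $D\ge N$ there is an $N$-manifold of bounded geometry satisfying \eqref{D} and \eqref{G} on which $\|e^{-t\ddd_k}\|_{p-p}\asymp t^{\ex\frac D2}$ for all $t\ge1$, $1\le p\le\infty$ and $1\le k\le N-1$.
\end{cor}

For Schr\"odinger operators, polynomial growth on $L^p$ is known to be caused by slowly decaying resonances; see Davies and Simon \cite{DS} and the discussion of sharpness in \cite{Vogt}. On forms the potential $R_k$ cannot be prescribed. We use homological relations between circles to force a closed form to have a prescribed slowly decaying profile. The resulting manifolds have infinite topological type. For bounds on forms when the negative curvature is small at infinity, see \cite{CDS,Dev}.

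The last theorem treats surfaces and the gradient estimate.

\begin{thm}\label{surf}
For every real $D\ge2$ there is a surface of bounded geometry satisfying \eqref{D} and \eqref{G} with the following properties for $t\ge2$.
\begin{enumerate}[(i)]
\item If $D>2$, then $\|e^{-t\ddd}\|_{p-p}\asymp t^{\ex}$ for $1\le p\le\infty$, and $\|\nabla e^{-t\Delta}\|_{p-p}\asymp t^{-\frac1p}$ for $2<p\le\infty$.
\item If $D=2$, then $\|e^{-t\ddd}\|_{p-p}\ge c\,t^{\frac12-\frac1p}(\log t)^{-1+\frac1p}$ for $2\le p\le\infty$.
\end{enumerate}
Moreover, \eqref{MOgrad} is optimal for $p>2$ in every dimension $N$ and for every $D\ge N$ with $D>2$.
\end{thm}

The answer to the Question is therefore, up to constants,
\[
t^{\ex\frac D2}\ \text{ if }N\ge3,\qquad t^{\ex}\ \text{ if }N=2<D,\qquad \frac{\sqrt t}{\log t}\ \text{ if }N=D=2,\ p\in\{1,\infty\}.
\]
In the remaining case $N=D=2$, $p\notin\{1,2,\infty\}$, we obtain the exact power of $t$ but do not determine the exact power of $\log t$.

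Section \ref{s2} contains a local kernel bound and the description of manifolds built on graphs. Theorems \ref{upper}, \ref{lower} and \ref{surf} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. The letters $C,c$ denote positive constants that may vary, and $\asymp$ means comparability up to such constants. Functions and forms are real, $(\cdot,\cdot)$ is the $L^2$ product, and $p'$ is the exponent conjugate to $p$. The norms of $e^{-t\ddd_k}$ on $L^p$ and $L^{p'}$ are equal. By interpolation they dominate the $L^2$ norm, so lower bounds need only be proved for large $t$.

\section{Preliminaries}\label{s2}

Local doubling implies $v(x,r)\le Ce^{Cr}v(x,1)$, and hence $v(y,1)\le Ce^{C\rho(x,y)}v(x,1)$. Fix a maximal $1$-separated set $\{z_i\}$ in $M$ and put $v_i=v(z_i,1)$. A ball of radius $s$ contains at most $Ce^{Cs}$ of the points $z_i$.

The next lemma is proved in \cite{MO} under the global hypotheses \eqref{D} and \eqref{G}.

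\begin{lem}\label{kernel}
Assume \eqref{L} and $R_k^-\in\hat K$. Then $e^{-t\ddd_k}$ is bounded on $L^p$, $1\le p\le\infty$, uniformly for $t$ in bounded intervals, and
\[
|\pk(t,x,y)|\le\frac{C}{v(x,1)}e^{-c\rho^2(x,y)},\qquad 1\le t\le2 .
\]
\end{lem}

\begin{proof}
Let $W=|R_k^-|$ and choose an integer $q\ge2$ so large that $q'W\in\hat K$. Let $X$ be the diffusion generated by $-\Delta$. By Khas'minskii's lemma, $\mathbb E_x\exp(q'\int_0^1W(X_s)ds)\le C$. Semigroup domination and the Feynman--Kac formula (see \cite{Gu}), followed by H\"older's inequality, give for $0<\tau\le1$
\[
|e^{-\tau\ddd_k}\omega|(x)\le\mathbb E_x\Big[e^{\int_0^\tau W(X_s)ds}|\omega|(X_\tau)\Big]\le C\big(e^{-\tau\Delta}|\omega|^q(x)\big)^{1/q}.
\]
This is a bound on $L^\infty$. The first claim follows by duality and interpolation.

Now take $\tau=t/q$ with $1\le t\le2$. Partition $M$ into Borel sets $A_i\subset B(z_i,1)$ and let $T_{ij}=\mathbf 1_{A_i}e^{-\tau\ddd_k}\mathbf 1_{A_j}$. By \eqref{L}, the estimate
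\[
\|T_{ij}\|_{a-b}\le Cv_i^{-1/q}e^{-c\rho^2(z_i,z_j)}
\]
holds for $(a,b)=(q,\infty)$. By duality it holds for $(a,b)=(1,q')$, the ratio $v_i/v_j$ being absorbed by the Gaussian. By interpolation it holds whenever $1\le a\le q$ and $\frac1a-\frac1b=\frac1q$. Compose $q$ such operators and sum over the intermediate indices. The volume ratios and the number of indices grow at most exponentially with the distance, so
\[
\|\mathbf 1_{A_i}e^{-t\ddd_k}\mathbf 1_{A_j}\|_{1-\infty}\le Cv_i^{-1}e^{-c\rho^2(z_i,z_j)}.\qedhere
\]
\end{proof}

We shall use the commutation of $d$ and $d^*$ with the heat semigroups. If $f$ is a $1$-form in $L^2$ and $u_t=e^{-t\ddd}f$, the spectral theorem gives
\begin{equation}\label{spec}
\|du_t\|_2^2+\|d^*u_t\|_2^2\le\frac1t(u_t,f),\qquad (u_t,f)=\|u_{t/2}\|_2^2\le\|f\|_2^2 .
\end{equation}

We turn to the setting of the examples. Let $\Gamma$ be an infinite connected graph of bounded degree, with distance $\rho_\Gamma$ and closed balls $B_\Gamma(x,r)$. A manifold $M$ is \emph{modelled on} $\Gamma$ if it is glued from compact connected Riemannian manifolds with boundary, one piece $M_x$ for each vertex and one piece $M_e$ for each edge, as follows. For $e=\{x,y\}$, the piece $M_e$ has two boundary components, glued isometrically to $M_x$ and to $M_y$. Metrics are products near the boundaries, and the pieces and gluing maps come from a finite list.

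Such a manifold is complete, has bounded geometry and is roughly isometric to $\Gamma$ (compare \cite{CSC}). The sets $U_e=M_x\cup M_e\cup M_y$ have bounded overlap and finitely many isometry types. If $\bar\phi(x)$ denotes the mean of a function $\phi$ over $M_x$, the Poincar\'e inequality on $U_e$ gives
\begin{equation}\label{edge}
|\bar\phi(x)-\bar\phi(y)|+\|\phi-\bar\phi(x)\|_{L^2(U_e)}\le C\|d\phi\|_{L^2(U_e)} .
\end{equation}

For a function $w$ on $\Gamma$ and a set $B$ of vertices, let $w_B$ be the mean of $w$ on $B$. Let $\E_B(w)$ be the sum of $|w(x)-w(y)|^2$ over the edges contained in $B$, and put $\E=\E_\Gamma$. For every real $D\ge2$ we fix a graph $\Gamma_D$ such that, for all balls $B=B_\Gamma(x,r)$ with $r\ge1$,
\begin{equation}\label{PI}
|B|\asymp r^D,\qquad \sum_B|w-w_B|^2\le Cr^2\,\E_{B_\Gamma(x,2r)}(w).
\end{equation}
For integer $D$ we take $\Gamma_D=\Z^D$. For other $D$, Barlow \cite{Ba} constructs a graph with volume growth $r^D$, escape time exponent $2$ and the elliptic Harnack inequality. It has two-sided Gaussian bounds by \cite{GT}, and so satisfies \eqref{PI} by \cite{Del}.

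For $S\subset\Gamma_D$ non-empty, let $\Gamma_{D,S}$ consist of two copies $\Gamma_D\times\{0,1\}$ together with an edge, called a \emph{rung}, from $(s,0)$ to $(s,1)$ for each $s\in S$.

\begin{lem}\label{model}
A manifold of dimension $N\le D$ modelled on $\Gamma_D$ or on $\Gamma_{D,S}$ satisfies \eqref{D} and \eqref{G}.
\end{lem}

\begin{proof}
Put $\beta(r)=r^N$ for $r\le1$ and $\beta(r)=r^D$ for $r\ge1$. Balls in both graphs have cardinality $\asymp r^D$. Hence $v(x,r)\asymp\beta(r)$, which gives \eqref{D}.

Cover $\Gamma_D$ by balls of radius $r\ge1$ whose doubles have bounded overlap. Then \eqref{PI} yields $\|w\|_2^2\le Cr^2\E(w)+Cr^{-D}\|w\|_1^2$. Apply this to $\bar\phi$ on each copy of $\Gamma_D$ and use \eqref{edge} to get
\[
\|\phi\|_2^2\le Cr^2\|d\phi\|_2^2+C\beta(r)^{-1}\|\phi\|_1^2,\qquad r\ge1 .
\]
For $r\le1$ the same inequality follows by covering $M$ with small balls, since the geometry is bounded. This Nash inequality implies $p(t,x,x)\le C/\beta(\sqrt t)$, see \cite{Co}. Under doubling, such an on-diagonal bound implies \eqref{G} by \cite{Gr97}.
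\end{proof}

\section{Proof of Theorem \ref{upper}}\label{s3}

\begin{proof}[Proof of assertion $(i)$]
Fix $x\in M$ and a unit vector $\eta\in\Lambda^kT_x^*M$, and let $u_t=\pk(t,\cdot,x)\eta$. By Lemma \ref{kernel} there is $A\ge2$ such that $\int|u_1|^2e^{\rho^2(x,\cdot)/A}d\mu\le C/v(x,1)$.

Let $\xi=\min(\rho(x,\cdot),n)^2/(At)$, where $n\ge1$. Since $|d\xi\wedge u|^2+|\iota_{\nabla\xi}u|^2=|d\xi|^2|u|^2$, we have
\[
(\ddd_ku,e^\xi u)=\|d(e^{\xi/2}u)\|_2^2+\|d^*(e^{\xi/2}u)\|_2^2-\frac14\int|d\xi|^2e^\xi|u|^2d\mu .
\]
Therefore
\[
\frac{d}{dt}\int|u_t|^2e^\xi d\mu\le\int\Big(\partial_t\xi+\frac12|d\xi|^2\Big)|u_t|^2e^\xi d\mu\le0 .
\]
Letting $n\to\infty$, we get $\int|u_t|^2e^{\rho^2(x,\cdot)/(At)}d\mu\le C/v(x,1)$ for all $t\ge1$. By the Cauchy--Schwarz inequality,
\[
\|u_t\|_1^2\le\frac{C}{v(x,1)}\int e^{-\frac{\rho^2(x,\cdot)}{At}}d\mu\le C\sum_{n\ge0}e^{-n^2/A}\,\frac{v(x,(n+1)\sqrt t)}{v(x,1)} .
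\]
The last sum is at most $Ct^{D/2}$, and under \eqref{D} it is at most $Cv(x,\sqrt t)/v(x,1)$. Taking the supremum over $x$ and $\eta$ proves the case $p=1$. The other cases follow by duality and interpolation with the $L^2$ contraction.
\end{proof}

For the remaining assertions put $\Lambda_p(t)=\|de^{-t\Delta}\|_{p-p}$. This is a non-increasing function of $t$. We recall two known facts. On every complete manifold
\begin{equation}\label{small}
\Lambda_q(t)\le C_q\,t^{-1/2},\qquad 1<q\le2 ,
\end{equation}
see \cite{CD03,Chen}. Under \eqref{D} and \eqref{G}, the bound \eqref{small} also holds for $q=1$, and $\|\Delta e^{-t\Delta}\|_{\infty-\infty}\le C/t$; see \cite{Gr95,CD99}.

\begin{prop}\label{grad}
Assume \eqref{L} and $R_1^-\in\hat K$. Then $\Lambda_p(t)\le Ct^{-1/p}$ for $t\ge2$ and $2\le p\le\infty$. If moreover \eqref{G} holds and \eqref{D} holds with $D=2$, then $\Lambda_p(t)\le Ct^{-1/p}(\log t)^{-1+2/p}$.
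\end{prop}

\begin{proof}
By interpolation with \eqref{small} for $q=2$, it suffices to treat $p=\infty$. Let $f\in C_0^\infty(M)$ with $|f|\le1$. Lemma \ref{kernel} and the Cauchy--Schwarz inequality give
\begin{equation}\label{avg}
|e^{-\tau\ddd}\omega(x)|^2\le C\sum_i\frac{e^{-c\rho^2(x,z_i)}}{v_i}\int_{B(z_i,1)}|\omega|^2d\mu,\qquad1\le\tau\le2 .
\end{equation}

\noindent\underline{Step 1}. Caccioppoli's inequality for the heat equation gives $\int_0^1\int_{B(z_i,1)}|de^{-s\Delta}f|^2d\mu\,ds\le Cv_i$. Apply \eqref{avg} to $de^{-2\Delta}f=e^{-(2-s)\ddd}de^{-s\Delta}f$ and integrate over $s\in[0,1]$. We obtain $\Lambda_\infty(2)\le C$, which proves the first claim.

\medskip
\noindent\underline{Step 2}. Assume now \eqref{G} and $D=2$. Let $t\ge16$, $w=e^{-t\Delta}f$ and $\lambda=\Lambda_\infty(t)$. Fix $i$ and put
\[
\phi=\Big(1-\frac{\log^+\rho(z_i,\cdot)}{\log t^{1/4}}\Big)_+,\qquad \varepsilon=\frac{v_i}{\log t}.
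\]
Since $v(z_i,r)\le Cr^2v_i$ for $r\ge1$, we have $\|d\phi\|_2^2+t^{-1}\|\phi\|_2^2\le C\varepsilon$. For every bounded Lipschitz function $\psi$, integration by parts and $|\Delta w|\le C/t$ give
\begin{equation}\label{test}
\int\phi^2\langle dw,d\psi\rangle d\mu\le C\|\psi\|_\infty\big(\varepsilon+\sqrt\varepsilon\,\|\phi\,dw\|_2\big).
\end{equation}
The choice $\psi=w$ shows that $\|\phi\,dw\|_2^2\le C\varepsilon$.

Next let $\psi$ be the truncation of $w-w(z_i)$ at the levels $\pm\lambda$. Then $\langle dw,d\psi\rangle\ge0$ almost everywhere, and $d\psi=dw$ on $B(z_i,1)$ because $|dw|\le\lambda$. Hence \eqref{test} gives $\int_{B(z_i,1)}|dw|^2d\mu\le C\lambda v_i/\log t$. By \eqref{avg} with $\tau=1$,
\[
\Lambda_\infty(t+1)^2\le C\Lambda_\infty(t)/\log t .
\]
So $y(t)=\Lambda_\infty(t)\log t$ satisfies $y(t+1)\le C\sqrt{y(t)}$ for $t\ge16$. It is bounded on $[2,17]$ by Step 1, and therefore on $[2,\infty)$.
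\end{proof}

\begin{proof}[Proof of assertions $(ii)$ and $(iii)$]
We may assume that $M$ is oriented. Otherwise we pass to the oriented double cover. The condition $R_1^-\in\hat K$ lifts to it, and implies \eqref{L} there. Volumes of balls change by a factor at most $2$ and the on-diagonal heat kernel does not increase, so \eqref{D} and \eqref{G} lift as well \cite{Gr97}.

On the $1$-forms of an oriented surface, the Hodge star is a pointwise isometry commuting with $\ddd$, and $d^*d=*\,dd^*\,*^{-1}$. Hence
\[
\ddd e^{-2s\ddd}=K_s+*\,K_s\,*^{-1},\qquad K_s=(de^{-s\Delta})(de^{-s\Delta})^* .
\]
We have $\|K_s\|_{p-p}\le\Lambda_p(s)\Lambda_{p'}(s)$. Integrating in $s$ and using Lemma \ref{kernel} at time $4$, we find
\begin{equation}\label{star}
\|e^{-t\ddd}\|_{p-p}\le C+4\int_2^{t/2}\Lambda_p(s)\Lambda_{p'}(s)\,ds,\qquad t\ge4 .
\end{equation}
For $2<p<\infty$ the integrand is at most $C_ps^{-\frac12-\frac1p}$, by \eqref{small} and Proposition \ref{grad}. Under \eqref{D} and \eqref{G} the same is true for $p=\infty$. Together with duality this proves $(ii)$.

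In the situation of $(iii)$ and for $p=\infty$, the integrand is at most $Cs^{-1/2}/\log s$. Thus $\|e^{-t\ddd}\|_{\infty-\infty}\le C\sqrt t/\log t$, and the other values of $p$ follow by duality and interpolation. The gradient bound in $(iii)$ is contained in Proposition \ref{grad}.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{s4}

The construction works on any graph of bounded degree.

\begin{prop}\label{three}
Let $\Gamma$ be an infinite connected graph with degrees at most $b$, where $b\ge2$ is an integer. Let $B_j=B_\Gamma(x_j,r_j)$, $r_j\ge1$, be balls at mutual distance at least $2$. There are an oriented $3$-manifold $M$ modelled on $\Gamma$ and constants $A,c>0$ such that
\[
\|e^{-t\ddd}\|_{p-p}\ge c\,|B_j|^{\ex}\qquad\text{for all $j$, all $t\ge Ar_j^2$ and all $1\le p\le\infty$.}
\]
\end{prop}

\begin{proof}
\underline{Step 1}. We define a weight $h$ on $\Gamma$. For each $z\in B_j$ choose a geodesic $\gamma_z\subset B_j$ from $x_j$ to $z$. For a vertex or an edge $a$ of $B_j$, let $\Phi(a)$ be the proportion of points $z\in B_j$ such that $\gamma_z$ contains $a$. Then
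\begin{equation}\label{flow}
\sum_{e\subset B_j}\Phi(e)\le r_j,\qquad\sum_{y\in B_j}\Phi(y)\le2r_j .
\end{equation}
For $y\in B_j$ put
\[
h_0(y)^2=\frac{\Phi(y)}{r_j}+\frac1{|B_j|}+\mathbf 1_{\{y=x_j\}},\qquad h_1(y)=\max_{z\in B_j}b^{-\rho_\Gamma(y,z)}h_0(z),
\]
and let $h(y)$ be the smallest number $b^n$, $n\in\Z$, with $b^n\ge h_1(y)$. Set $h=0$ outside the balls.

A sphere of radius $n$ has at most $b^n$ points, so $\sum_{B_j}h_1^2\le2\sum_{B_j}h_0^2\le8$. Consequently
\begin{equation}\label{h}
\sum_{B_j}h^2\le8b^2,\qquad h(x_j)\ge1,\qquad h(y)^2\ge\max\Big(\frac{\Phi(y)}{r_j},\frac1{|B_j|}\Big)\quad(y\in B_j).
\end{equation}
At adjacent vertices of $B_j$ the ratio of the values of $h$ is $1$, $b$ or $1/b$. We can therefore orient every edge of $\Gamma$ as $e=(x,y)$ and choose $n(e)\in\{0,1,b\}$ so that
\begin{equation}\label{rel}
h(y)=n(e)h(x).
\end{equation}
Edges between a ball and its complement point outwards and have $n(e)=0$. Edges outside the balls have $n(e)=1$.

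\medskip
\noindent\underline{Step 2}. We construct $M$. Let $\Sigma_x$ be an oriented sphere with $\deg x$ discs removed, with a metric that is a product near the boundary and gives each boundary circle length $1$. Let $M_x=\Sigma_x\times\R/\Z$ with the product metric, and let $\theta$ be the circle coordinate. The boundary tori carry coordinates $(\varphi,\theta)$, where $\varphi$ is the oriented arc length on $\partial\Sigma_x$.

For $n\in\{0,1,b\}$ let $Z_n$ be the exterior of a two-component link in $S^3$ with linking number $n$. Denote its boundary tori by $T^\pm$, with meridians $m^\pm$ and preferred longitudes $\ell^\pm$. The group $H_1(Z_n)$ is freely generated by $m^+$ and $m^-$, and
\[
\ell^-=n\,m^+,\qquad\ell^+=n\,m^-\qquad\text{in }H_1(Z_n).
\]
Choose coordinates $(\varphi,\theta)\in(\R/\Z)^2$ on these tori as follows. On $T^+$ the $\theta$-circle is $m^+$ and the $\varphi$-circle is $\pm\ell^+$. On $T^-$ the $\theta$-circle is $\ell^-$ and the $\varphi$-circle is $\pm m^-$. The signs are chosen so that the gluings below respect orientations. Give $Z_n$ a metric equal to $ds^2+d\varphi^2+d\theta^2$ in collars of $T^\pm$.

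The cohomology class with values $1$ on $m^+$ and $0$ on $m^-$ has $(\varphi,\theta)$-periods $(0,1)$ on $T^+$ and $(0,n)$ on $T^-$. It is therefore represented by a closed form $\alpha_n$ that equals $d\theta$ near $T^+$ and $n\,d\theta$ near $T^-$.

For $e=(x,y)$ take $M_e=Z_{n(e)}$. Glue $T^+$ to $M_x$ and $T^-$ to $M_y$ by identifying the coordinates $(\varphi,\theta)$. This defines $M$.

For each $j$, let $\omega_j=h(x)\,d\theta$ on $M_x$ and $\omega_j=h(x)\alpha_{n(e)}$ on $M_e$, for all $x\in B_j$ and all edges $e=(x,y)$ starting at $x$. Let $\omega_j=0$ elsewhere. By \eqref{rel} and \eqref{h}, $\omega_j$ is a smooth, closed, compactly supported $1$-form with $\|\omega_j\|_2\le C$.

\medskip
\noindent\underline{Step 3}. We compare periods on neighbouring pieces. Fix a smooth function $\chi_x$, compactly supported in the interior of $\Sigma_x$ and of integral $1$. We let $\Sigma_x$ and $\chi_x$ depend only on $\deg x$. The form $f_x=\chi_x\,d\theta$ is coclosed, and $(u,f_x)$ is an average of the integrals of $u$ over the $\theta$-circles of $M_x$.

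Let $e=(x,y)$. In $U_e$, the $\theta$-circle of $M_y$ is homologous to $n(e)$ times that of $M_x$. Hence $f_y-n(e)f_x$ is orthogonal to every closed $1$-form on the interior of $U_e$. By Poincar\'e duality, the closed compactly supported $2$-form $*(f_y-n(e)f_x)$ vanishes in the compactly supported cohomology of this interior. In other words, $f_y-n(e)f_x=d^*\sigma_e$ for a smooth $2$-form $\sigma_e$ compactly supported there. Only finitely many configurations occur, so for every smooth $1$-form $u$
\begin{equation}\label{period}
|(u,f_y)-n(e)(u,f_x)|=|(du,\sigma_e)|\le C\|du\|_{L^2(U_e)} .
\end{equation}

\medskip
\noindent\underline{Step 4}. We prove the lower bound. Fix $j$, and put $f=f_{x_j}$, $u_t=e^{-t\ddd}f$ and
\[
w(y)=\frac{(u_t,f_y)}{h(y)},\qquad y\in B_j .
\]
Since $d^*u_s=0$ and $d\omega_j=0$, the quantity $(u_s,\omega_j)$ does not depend on $s$. It equals $(f,\omega_j)=h(x_j)$. By \eqref{spec} and \eqref{h},
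\[
w(x_j)=\frac{\|u_{t/2}\|_2^2}{h(x_j)}\ge\frac{h(x_j)}{\|\omega_j\|_2^2}\ge c_0>0,
\]
with $c_0$ independent of $j$ and $t$.

For an edge $e=(x,y)$ in $B_j$ write $\delta_ew=w(y)-w(x)$. By \eqref{rel} and \eqref{period}, $h(y)|\delta_ew|\le C\|du_t\|_{L^2(U_e)}$. Also $\Phi(e)\le\Phi(y)\le r_jh(y)^2$. Using \eqref{spec} we get
\[
\sum_{e\subset B_j}\Phi(e)|\delta_ew|^2\le Cr_j\|du_t\|_2^2\le Cr_j/t .
\]
Now sum the increments of $w$ along $\gamma_z$ and average over $z$. The Cauchy--Schwarz inequality and \eqref{flow} give
\[
|w(x_j)-w_{B_j}|\le\sum_{e\subset B_j}\Phi(e)|\delta_ew|\le\frac{Cr_j}{\sqrt t}.
\]
Thus $w_{B_j}\ge c_0/2$ for $t\ge Ar_j^2$, if $A$ is large enough. Since $h\ge|B_j|^{-1/2}$ on $B_j$, H\"older's inequality gives
\[
\frac{c_0}2|B_j|^{\frac12}\le\sum_{y\in B_j}|(u_t,f_y)|\le C\sum_{y\in B_j}\int_{M_y}|u_t|\,d\mu\le C|B_j|^{1-\frac1p}\|u_t\|_p .
\]
As $\|f\|_p\le C$, this proves the proposition for $p\le2$. The case $p>2$ follows by duality.
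\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} and Corollary \ref{cor}]
The graph $\Gamma$ has bounded degree, so it contains a geodesic ray starting at some vertex $o$. Choose points $x_j$ on this ray and radii $r_j$ with
\begin{equation}\label{ray}
r_j=2^j,\qquad\rho_\Gamma(o,x_j)=10\,r_j,\qquad j\ge1 .
\end{equation}
Let $M^3$ be the manifold given by Proposition \ref{three}. For large $t$, choose $j$ with $Ar_j^2\le t<4Ar_j^2$. Then $|B_j|\asymp V(\sqrt t)$, and we obtain the lower bound for $1$-forms on $M^3$.

Let $M=M^3\times\mathbb T^{N-3}$, where $\mathbb T^{N-3}$ is a flat torus. This manifold is again modelled on $\Gamma$. If $1\le k\le N-2$ and $\eta\ne0$ is a parallel $(k-1)$-form on the torus, then $e^{-t\ddd_k}(f\wedge\eta)=(e^{-t\ddd}f)\wedge\eta$ for $1$-forms $f$ on $M^3$. This gives the lower bound in these degrees. The Hodge star transfers it from degree $1$ to degree $N-1$.

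Finally, $M$ has bounded geometry and $v(x,r)\asymp V(r)$ for $r\ge1$. So $M$ is doubling, satisfies \eqref{L} and has $R_k^-\in\hat K$. The upper bound is then Theorem \ref{upper} $(i)$. For the corollary, take $\Gamma=\Gamma_D$ and apply Lemma \ref{model}.
\end{proof}

\section{Proof of Theorem \ref{surf}}\label{s5}

Let $\Gamma=\Gamma_D$, and take $x_j$ and $r_j$ as in \eqref{ray}. Put
\[
\kappa_j=\begin{cases}1&\text{if }D>2,\\ j&\text{if }D=2,\end{cases}\qquad\qquad\delta_j=(r_j^2/\kappa_j)^{1/D}\in[1,r_j].
\]
Let $S_j$ be a maximal $\delta_j$-separated subset of $B_\Gamma(x_j,r_j)$. Then
\[
|S_j|\asymp(r_j/\delta_j)^D=\kappa_jr_j^{D-2}.
\]
Let $S=\bigcup_jS_j$, and let $M$ be an oriented surface modelled on $\Gamma_{D,S}$ whose edge pieces are cylinders. It satisfies \eqref{D} and \eqref{G} by Lemma \ref{model}. The upper bounds in $(i)$ follow from Theorem \ref{upper} and Proposition \ref{grad}. To prove the lower bounds, fix $j$ and write $r=r_j$.

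\medskip
\noindent\underline{Step 1}. We show that every function $w$ on $\Gamma$ satisfies
\begin{equation}\label{trace}
|w_{S_j}-w_{S_{j+1}}|^2\le Cr^{2-D}\E(w).
\end{equation}
For $i\in\{j,j+1\}$ and $s\in S_i$ we have
\[
|w(s)-w_{B_\Gamma(s,\delta_i)}|^2\le C\kappa_i\,\E_{B_\Gamma(s,2\delta_i)}(w).
\]
If $D>2$, this follows by telescoping \eqref{PI} over dyadic radii, since $\sum_n2^{n(1-D/2)}<\infty$. If $D=2$, it follows from the classical bound $C\log n$ for the effective resistance between two points of a square of side $n\ge2$ in $\Z^2$.

The balls $B_\Gamma(s,2\delta_i)$, $s\in S_i$, have bounded overlap, and $B_\Gamma(s,\delta_i)\subset B:=B_\Gamma(x_j,14r)$. Applying \eqref{PI} to $B$, we obtain
\[
\frac1{|S_i|}\sum_{s\in S_i}|w(s)-w_B|^2\le\frac{C\kappa_i}{|S_i|}\E(w)+\frac C{|S_i|\delta_i^D}\sum_B|w-w_B|^2\le Cr^{2-D}\E(w).
\]
This implies \eqref{trace}.

\medskip
\noindent\underline{Step 2}. We choose test forms. Let $F$ be the function on $M$ equal to
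\[
\min\big(1,(2-\rho_\Gamma(x_j,y)/r)_+\big)\ \text{ on }M_{(y,0)},\qquad0\ \text{ on }M_{(y,1)},
\]
and interpolated along each cylinder by a fixed smooth profile that is constant near both ends. It vanishes on the rungs over $S_i$ for $i\ne j$. Write $dF=f+g$, where $f$ is the part of $dF$ supported on the rungs over $S_j$. The form $f$ is smooth and closed. Moreover $|g|\le C/r$, and $F$ and $g$ are supported in a set of measure at most $Cr^D$. Hence
\begin{equation}\label{norms}
\|F\|_2\le Cr^{\frac D2},\qquad\|g\|_p\le Cr^{\frac Dp-1},\qquad\|f\|_{p'}\le C(\kappa_jr^{D-2})^{\frac1{p'}} .
\end{equation}

Let $u_t=e^{-t\ddd}f$ and $Q=(u_t,f)=\|u_{t/2}\|_2^2$. We claim that for all $t>0$
\begin{equation}\label{Q}
Q\ge c\,r^{D-2}.
\end{equation}
Since $df=0$, we have $u_{t/2}=f-d\phi$ with $\phi=\int_0^{t/2}e^{-s\Delta}d^*f\,ds$. Put $w(y)=\bar\phi(y,0)-\bar\phi(y,1)$. If $e$ is a rung over $S_j$, then $u_{t/2}=d(F-\phi)$ on $U_e$. For every other edge, $u_{t/2}=-d\phi$ on $U_e$. Thus \eqref{edge} gives
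\[
\E(w)+\sum_{s\in S_j}|1-w(s)|^2+\sum_{s\in S_{j+1}}|w(s)|^2\le CQ .
\]
Combining this with \eqref{trace} and $|S_j|,|S_{j+1}|\ge cr^{D-2}$, we get
\[
1\le|1-w_{S_j}|+|w_{S_j}-w_{S_{j+1}}|+|w_{S_{j+1}}|\le Cr^{1-\frac D2}\sqrt Q,
\]
which is \eqref{Q}.

\medskip
\noindent\underline{Step 3}. By \eqref{spec}, \eqref{norms} and \eqref{Q},
\[
|Q+(u_t,g)|=|(d^*u_t,F)|\le C\sqrt{Q/t}\;r^{\frac D2}\le\frac{Cr}{\sqrt t}\,Q .
\]
If $A$ is large and $t\ge Ar^2$, it follows that $|(f,e^{-t\ddd}g)|\ge Q/2\ge cr^{D-2}$. For $p\ge2$ we conclude from \eqref{norms} that
\[
\|e^{-t\ddd}\|_{p-p}\ge\frac{cr^{D-2}}{\|f\|_{p'}\|g\|_p}\ge c\,r^{1-\frac2p}\kappa_j^{-1+\frac1p}.
\]
Choosing $j$ with $Ar_j^2\le t<4Ar_j^2$ gives $(ii)$. With duality, it also gives the bound on forms in $(i)$.

\medskip
\noindent\underline{Step 4}. It remains to treat the gradient. Let $D>2$, $2<p\le\infty$ and $a=\frac12-\frac1p$. For $t\ge2$ and $K\ge2$, apply \eqref{star} at time $Kt$ and split the integral at $s=t$. We use Proposition \ref{grad} on $[2,t]$, the monotonicity of $\Lambda_p$ on $[t,Kt/2]$, and \eqref{small} for $q=p'$. Together with Step 3 this yields
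\[
c(Kt)^a\le C_p\,t^a+C_p\sqrt{Kt}\,\Lambda_p(t).
\]
Fixing $K$ large enough, we obtain $\Lambda_p(t)\ge c_p\,t^{-1/p}$.

Finally, for $N\le D$ the product $M\times\mathbb T^{N-2}$ has bounded geometry and satisfies \eqref{D} and \eqref{G} by Lemma \ref{model}. It inherits the lower bound on $\Lambda_p$ through functions that are constant on the torus. This proves the last statement of the theorem. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ba} M.T. Barlow, Which values of the volume growth and escape time exponent are possible for a graph?, \textit{Rev. Mat. Iberoam.} 20 (2004) 1--31.

\bibitem{CMT} G. Carron, I. Mondello and D. Tewodrose, Kato meets Bakry--\'Emery, arXiv:2305.07428.

\bibitem{Chen} L. Chen, Sub-Gaussian heat kernel estimates and quasi Riesz transforms for $1\le p\le2$, \textit{Publ. Mat.} 59 (2015) 313--338.

\bibitem{Co} Th. Coulhon, Ultracontractivity and Nash type inequalities, \textit{J. Funct. Anal.} 141 (1996) 510--539.

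\bibitem{CDS} Th. Coulhon, B. Devyver and A. Sikora, Gaussian heat kernel estimates: from functions to forms, arXiv:1606.02423.

\bibitem{CD99} Th. Coulhon and X.T. Duong, Riesz transforms for $1\le p\le2$, \textit{Trans. Amer. Math. Soc.} 351 (1999) 1151--1169.

\bibitem{CD03} Th. Coulhon and X.T. Duong, Riesz transform and related inequalities on noncompact Riemannian manifolds, \textit{Comm. Pure Appl. Math.} 56 (2003) 1728--1751.

\bibitem{CSC} Th. Coulhon and L. Saloff-Coste, Vari\'et\'es riemanniennes isom\'etriques \`a l'infini, \textit{Rev. Mat. Iberoam.} 11 (1995) 687--726.

\bibitem{CZ} Th. Coulhon and Qi S. Zhang, Large time behavior of heat kernels on forms, \textit{J. Differential Geom.} 77 (2007) 353--384.

\bibitem{DS} E.B. Davies and B. Simon, $L^p$ norms of non-critical Schr\"odinger semigroups, \textit{J. Funct. Anal.} 102 (1991) 95--115.

\bibitem{Del} T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, \textit{Rev. Mat. Iberoam.} 15 (1999) 181--232.

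\bibitem{Dev} B. Devyver, On gradient estimates for the heat kernel, arXiv:1803.10015.

\bibitem{Gr95} A. Grigor'yan, Upper bounds of derivatives of the heat kernel on an arbitrary complete manifold, \textit{J. Funct. Anal.} 127 (1995) 363--389.

\bibitem{Gr97} A. Grigor'yan, Gaussian upper bounds for the heat kernel on arbitrary manifolds, \textit{J. Differential Geom.} 45 (1997) 33--52.

\bibitem{GT} A. Grigor'yan and A. Telcs, Harnack inequalities and sub-Gaussian estimates for random walks, \textit{Math. Ann.} 324 (2002) 521--556.

\bibitem{Gu} B. G\"uneysu, \textit{Covariant Schr\"odinger Semigroups on Riemannian Manifolds}, Birkh\"auser, 2017.

\bibitem{MO} J. Magniez and E.M. Ouhabaz, $L^p$-estimates for the heat semigroup on differential forms, and related problems, arXiv:1705.06945.

\bibitem{Ou} E.M. Ouhabaz, Comportement des noyaux de la chaleur des op\'erateurs de Schr\"odinger et applications \`a certaines \'equations paraboliques semi-lin\'eaires, \textit{J. Funct. Anal.} 238 (2006) 278--297.

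\bibitem{SC} L. Saloff-Coste, \textit{Aspects of Sobolev-Type Inequalities}, Cambridge University Press, 2002.

\bibitem{Vogt} H. Vogt, $L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds, arXiv:1611.03676.

\end{thebibliography}
\end{document}
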